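\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist,listings}

\lstdefinelanguage{prog}{morekeywords={if,then,else,fi,while,do,od,skip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{\emph{#1}}}
\newcommand{\probm}{\mathbb{P}}
\newcommand{\expv}{\mathbb{E}}
\newcommand{\lin}{\ell_{\mathrm{in}}}
\newcommand{\lout}{\ell_{\mathrm{out}}}

\title{A Simple Soundness Proof for Descent Supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the modular rule of Huang, Fu, Chatterjee and Goharshady for probabilistic programs: a while loop terminates almost surely if its body does and the loop has a descent supermartingale map. The original soundness proof applies Hoeffding's inequality and transfers the resulting tail bounds to the random times at which the iterations begin.

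We give an elementary proof of the full theorem. A fixed exponential of the descent supermartingale map is at least $1$ whenever an iteration begins, and its expectation shrinks by a constant factor at every step. The expected number of iterations is therefore bounded by a geometric series. The proof uses no concentration inequality, martingale theorem or stopping time. We also shorten the analysis of the counterexample that motivated the rule.
\end{abstract}

\section{Introduction}

\paragraph{Almost-sure termination.}
A probabilistic program is almost-surely (a.s.) terminating if it halts with probability $1$, however its non-deterministic choices are resolved. The standard certificate for this property is a ranking supermartingale, that is, a non-negative quantity whose expectation drops by a fixed amount at each step~\cite{CS13}.

\paragraph{Modular approaches.}
For nested loops, one would like to certify each loop separately, taking the termination of its body as given. Ferrer Fioriti and Hermanns~\cite{FH15} proposed a rule of this kind, known as the FHV-rule. Huang, Fu, Chatterjee and Goharshady~\cite{HFCG19} refuted it and replaced it by a rule based on \emph{descent supermartingale maps} (DSM-maps). Their main theorem is that the new rule is sound. The difficulty is that a DSM-map has a lower bound only where an iteration of the outer loop begins. Inside the body it can be arbitrarily negative. In~\cite{HFCG19}, this is overcome by a concentration inequality.

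\paragraph{Our contributions.}
We obtain the following.
\begin{compactenum}
\item First, we prove the soundness of DSM-maps, in full generality, from the inequality $e^x\le 1+x+x^2$ for $x\le\frac12$ and the sum of a geometric series (Section~\ref{sec:proof}). The proof turns every DSM-map into an explicit \emph{non-negative} certificate and bounds the expected number of iterations.
\item Second, we prove the unsoundness of the FHV-rule without the path counting, Stirling's formula and infinite product used in~\cite{HFCG19} (Section~\ref{sec:counter}).
\end{compactenum}
Exponentiating a process with negative drift is a classical device, and our one-step estimate is a simple case of Hajek's~\cite{Hajek82}. Our contribution is to observe that this estimate, summed over all steps, replaces the whole concentration argument. Section~\ref{sec:related} gives further credits.

\section{Preliminaries}\label{sec:prelim}

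We use the programs and the semantics of~\cite{HFCG19}.

\subsection{Syntax}

Programs are built from \textbf{skip}, assignments, sequential composition, while loops, and conditional, probabilistic and non-deterministic branching. Program variables are integer-valued. An assignment may use arbitrary arithmetic and may read sampling variables, which are drawn afresh at each step from a fixed discrete distribution $\overline{\Upsilon}$. Every statement has a \emph{label}. There is an initial label $\lin$ and a terminal label $\lout$.

\subsection{Semantics}

\paragraph{Configurations and Moves.}
A \emph{configuration} is a pair $s=(\ell,\nu)$ of a label and a valuation of the program variables. A \emph{move} from $s$ is a probability distribution for the next configuration. The available moves depend on $\ell$.
\begin{compactitem}
\item An assignment (or \textbf{skip}) with update function $u$ and successor label $\ell'$ moves to $(\ell',u(\nu,\mu))$, where $\mu$ is drawn from $\overline{\Upsilon}$.
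\item A conditional branch or loop test moves to $(\ell',\nu)$, where $\ell'$ is selected by evaluating the guard at $\nu$.
\item A non-deterministic branch offers two moves, one to $(\ell',\nu)$ and one to $(\ell'',\nu)$.
\item A probabilistic branch moves to $(\ell',\nu)$ with probability $p$ and to $(\ell'',\nu)$ otherwise.
\item A \emph{terminal} configuration $(\lout,\nu)$ moves to itself.
\end{compactitem}

\paragraph{Runs and Schedulers.}
A \emph{run} is a sequence $s_0,s_1,\dots$ of configurations that starts at label $\lin$ and follows these moves. A \emph{history} is a finite prefix of a run, so there are countably many histories. A \emph{scheduler} $\sigma$ chooses the next move, possibly at random, as a function of the history. An initial valuation and a scheduler determine a probability measure $\probm$ on runs, with expectation $\expv$. The \emph{termination time} $T$ is the least $n$ for which $s_n$ is terminal, or $\infty$ if there is none.

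\paragraph{Invariants.}
An \emph{invariant} $I$ assigns to each label $\ell$ a set $I(\ell)$ of valuations such that $\nu\in I(\ell)$ whenever $(\ell,\nu)$ occurs in a run.

\section{Problem Statement}\label{sec:problem}

We fix a loop $P=\textbf{while}~G~\textbf{do}~P'~\textbf{od}$, whose body $P'$ may contain further loops. An \emph{entry} is a configuration $(\lin,\nu)$ with $\nu\models G$. Thus, the iterations of the outer loop begin exactly at the entries.

\begin{definition}[DSM-maps~\cite{HFCG19}]\label{def:dsm}
Let $\epsilon>0$, $a\le b$ and $c$ be real numbers, and let $I$ be an invariant. A real-valued function $\eta$ on configurations is a \emph{DSM-map} for $P$ if the following conditions hold at every $s=(\ell,\nu)$ with $\nu\in I(\ell)$. Here $\Delta=\eta(s')-\eta(s)$ is the change of $\eta$ in a step from $s$ to $s'$.
\begin{compactitem}
\item[(D1)] At an assignment, $\Delta\in[a,b]$ for every possible sample $\mu$, and the mean of $\Delta$ under $\overline{\Upsilon}$ is at most $-\epsilon$.
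\item[(D2)] At a conditional branch or loop test, $a\le\Delta\le\min\{-\epsilon,b\}$ for the selected successor.
\item[(D3)] At a non-deterministic branch, $a\le\Delta\le\min\{-\epsilon,b\}$ for both successors.
\item[(D4)] At a probabilistic branch, $\Delta\in[a,b]$ for both successors, and the mean of $\Delta$ with weights $p$ and $1-p$ is at most $-\epsilon$.
\item[(D5)] If $s$ is an entry, then $\eta(s)\ge c$.
\end{compactitem}
\end{definition}

Conditions (D1)--(D4) all say the same thing: every move from a non-terminal configuration changes $\eta$ by an amount in $[a,b]$, with mean at most $-\epsilon$. A random choice between such moves has the same two properties. Our goal is the following theorem of~\cite[Section~6]{HFCG19}.

\begin{theorem}[Soundness of DSM-maps]\label{thm:main}
Suppose that (i)~$P'$ terminates a.s.\ from every initial valuation under every scheduler, and (ii)~$P$ has a DSM-map. Then $P$ satisfies $\probm(T<\infty)=1$ from every initial valuation under every scheduler.
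\end{theorem}

\section{Previous Approaches for Proving Soundness}\label{sec:previous}

\paragraph{The Original Proof.}
The only published proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{HFCG19}. It shows that the number of iterations is a.s.\ finite in four steps:
\begin{compactenum}
\item the shifted process $\eta(s_n)+n\epsilon$ is a supermartingale with bounded differences;
\item Hoeffding's inequality for supermartingales~\cite{Hoeffding63} bounds $\probm(\eta(s_n)\ge c)$ for large $n$;
\item these bounds are summable;
\item a decomposition over the values of the random time $B_k$ of the $k$-th arrival at $\lin$ gives $\probm(\eta(s_{B_k})\ge c)\to0$.
\end{compactenum}
The inequality quoted in step~2 rests in turn on Hoeffding's lemma, an induction on exponential moments, Markov's inequality and an optimization of the exponent. Of this chain we keep only the induction, with one fixed exponent.

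\paragraph{The Strong Law.}
One could also deduce that $\eta(s_n)\to-\infty$ on almost all non-terminating runs from the strong law for martingale differences~\cite[Chapter~2]{HH80}. This moves the work into the strong law, whose standard proof uses the martingale convergence theorem and Kronecker's lemma. We need neither.

\section{Our Soundness Proof}\label{sec:proof}

The idea is to give every configuration a non-negative weight, so that each entry weighs at least $1$ and an entire run has finite expected weight. Fix a DSM-map $\eta$, an initial valuation and a scheduler $\sigma$. Put
\[
K:=\max\{|a|,|b|,\epsilon\},\qquad t:=\frac{\epsilon}{2K^2},\qquad \delta:=\frac{\epsilon^2}{4K^2}\in\bigl(0,\tfrac14\bigr],
\]
and define the weight by
\[
W(s):=\begin{cases}0&\text{if $s$ is terminal,}\\ e^{t(\eta(s)-c)}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:step}
For every history $h=s_0\dots s_n$ of positive probability,
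\[
\expv(W(s_{n+1})\mid h)\le(1-\delta)\,W(s_n).
\]
\end{lemma}

\begin{proof}
If $s_n$ is terminal, both sides are $0$. Otherwise, let $\Delta:=\eta(s_{n+1})-\eta(s_n)$, so that $W(s_{n+1})\le W(s_n)\,e^{t\Delta}$. By (D1)--(D4), we have $|\Delta|\le K$ and $\expv(\Delta\mid h)\le-\epsilon$. Taylor's formula gives $e^x\le1+x+x^2$ for $x\le\frac12$, because $e^{1/2}<2$. Since $t\Delta\le tK\le\frac12$, we get
\[
\expv(e^{t\Delta}\mid h)\le 1-t\epsilon+t^2K^2=1-\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be the number of indices $n$ for which $s_n$ is an entry. By (D5), each of them has $W(s_n)\ge1$. Averaging Lemma~\ref{lem:step} over histories gives $\expv(W(s_{n+1}))\le(1-\delta)\,\expv(W(s_n))$. As all weights are non-negative,
\begin{equation}\label{eq:bound}
\expv(N)\le\sum_{n\ge0}\expv(W(s_n))\le\sum_{n\ge0}(1-\delta)^n\,W(s_0)=\frac{W(s_0)}{\delta}<\infty.
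\end{equation}
Hence $N<\infty$ a.s.

It remains to exclude runs that stay in the body forever. In a non-terminating run, every visit to $\lin$ is an entry. So a run with $T=\infty$ and $N<\infty$ has a prefix $h$ that ends in an entry and after which $\lin$ is never visited. Fix a history $h$ of positive probability that ends in an entry. Given $h$, the continuation up to the next visit to $\lin$ is distributed as a run of $P'$ under the scheduler $g\mapsto\sigma(hg)$, with $\lin$ as the terminal label of $P'$. By~(i), that visit occurs a.s. There are only countably many $h$, so $\probm(T=\infty)=0$.
\end{proof}

This completes the proof. We illustrate it on a benchmark from~\cite{HFCG19}.

\begin{figure}[t]
\begin{minipage}[t]{0.46\linewidth}
\begin{lstlisting}
1: while $x\geq 1$ do
2:   $z:=y$;
3:   while $z\geq 0$ do
4:     $z:=z-1$;
5:     $x:=x+r$
     od;
6:   $y:=2\times y$;
7:   $x:=x-1$
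   od
8:
\end{lstlisting}
\end{minipage}\hfill
\begin{minipage}[t]{0.46\linewidth}
\begin{lstlisting}
1: while $x\geq 1$ do
2:   $z:=y$;
3:   while $z\geq 0$ do
4:     if $x<2$
5:       then $x:=x+r$
6:       else skip fi;
7:     $z:=z-1$
     od;
8:   $y:=4\times y$;
9:   $x:=x-1$
   od
10:
\end{lstlisting}
\end{minipage}
\caption{Two programs from~\cite{HFCG19}. The sampling variable $r$ takes the values $\pm1$, with $\probm(r=1)=\frac14$ on the left and $\probm(r=1)=\frac12$ on the right.}
\label{fig:programs}
\end{figure}

\begin{example}
The program in Figure~\ref{fig:programs} (left) is used in~\cite{HFCG19} to illustrate that a non-negative supermartingale can be hard to find. It has the DSM-map $\eta(\ell,\nu)=6x+\beta_\ell$, where $(\beta_1,\dots,\beta_8)=(5,4,2,1,0,1,0,4)$, with $\epsilon=1$, $[a,b]=[-4,8]$ and $c=11$. Thus $t=\frac1{128}$ and $\delta=\frac1{256}$. By Lemma~\ref{lem:step}, the weight $W$ is a non-negative supermartingale. By~\eqref{eq:bound}, the expected number of outer iterations is at most $256\,e^{3(x-1)/64}$ in terms of the initial $x$, whatever the initial $y$ and $z$.
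\end{example}

\begin{remark}[Weaker Side Conditions]
The proof uses less than Definition~\ref{def:dsm} provides.
\begin{compactitem}
\item In place of $|\Delta|\le K$, Lemma~\ref{lem:step} needs only $\Delta\le K$ and $\expv(\Delta^2\mid h)\le K^2$. Downward jumps may therefore be unbounded.
\item At a configuration that is not an entry, (D1)--(D4) may be replaced by the condition that $\Delta\le0$ surely. The weight cannot increase in such a step, so we still have
\[
\expv(W(s_{n+1}))\le\expv(W(s_n))-\delta\,\probm(s_n\text{ is an entry}).
\]
Summing over $n$ again gives $\expv(N)\le W(s_0)/\delta$.
\end{compactitem}
\end{remark}

\begin{remark}[Real-valued Variables]
The proof also covers the extension to real-valued variables mentioned in~\cite{HFCG19}, with measurable updates, guards, schedulers and $\eta$. One conditions on $(s_0,\dots,s_n)$ instead of on a single history, and takes the final countable union over the length of $h$.
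\end{remark}

\section{A Short Analysis of the Counterexample to the FHV-rule}\label{sec:counter}

In the formulation of~\cite[Section~6]{HFCG19}, the FHV-rule asks for an a.s.\ terminating body and a function $R$ of the valuation such that:
\begin{compactitem}
\item no statement increases $R$ in expectation;
\item some statement that is executed in every iteration decreases $R$ in expectation by a fixed positive amount;
\item $R$ is bounded from below at entries;
\item the expected absolute change of $R$ in one step is bounded.
\end{compactitem}
It then concludes that the loop terminates a.s. The next theorem and its witness are from~\cite[Section~5]{HFCG19}. We replace the exact enumeration of paths given there by the classical moment computation for the gambler's ruin.

\begin{theorem}
The FHV-rule is unsound, even for integrable $R$ with bounded differences. It accepts the program in Figure~\ref{fig:programs} (right), which runs forever with probability at least $\frac12$ when started with $x=1$ and $y\ge64$.
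\end{theorem}

\begin{proof}
The body always terminates, because $z$ counts down. Take $R=x$. It is at least $1$ at entries, changes by a fair $\pm1$ at label~5, drops by $1$ at label~9, and is unchanged elsewhere. After a given number of steps or of outer iterations it has finitely many possible values, so it is integrable. Hence the rule applies.

Consider an iteration that begins with $x=1$ and $y\ge m^2$, for an integer $m\ge2$. In the inner loop, $2-x$ is a symmetric random walk that starts at $1$, is absorbed at $0$, and is run for at least $n:=m^2$ rounds. Freeze this walk also when it reaches $m$, and let $D$ be its position after $n$ rounds. Then $\expv(D)=1$, so $\probm(D=m)\le1/m$. Each round made strictly between $0$ and $m$ adds $1$ to the expected square of the position. Therefore
\[
n\cdot\probm(0<D<m)\le\expv(D^2)\le m\,\expv(D)=m,
\]
and so $\probm(D\ne0)\le2/m$. If $D=0$, the inner loop ends with $x=2$, and the next iteration begins with $x=1$ and $y\ge(2m)^2$. Applying this with $m=8,16,32,\dots$, we find that the probability of termination is at most $\frac28+\frac2{16}+\frac2{32}+\dots=\frac12$.
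\end{proof}

\begin{remark}
The weight $W$ shows where the two rules differ. The fair step at label~5 preserves the expectation of $x$, but it multiplies that of $e^{tx}$ by $\cosh t>1$. The strict decrease of a DSM-map pays for this second-order gain.
\end{remark}

\section{Related Works}\label{sec:related}

We discuss the origins of our tools and then the closest results on program verification.

\paragraph{Drift analysis.}
Exponential weights go back to de Moivre's treatment of the biased gambler's ruin, and they underlie Hoeffding's inequality itself. Hajek~\cite{Hajek82} derives a contraction of exponential moments from negative drift and uses it to bound hitting and occupation times. Lemma~\ref{lem:step} is this computation for bounded steps. Bounding an expected number of visits by a non-negative potential is the usual Foster--Lyapunov argument~\cite{MT93}. Chakarov, Voronin and Sankaranarayanan~\cite{CVS16} use multiplicatively decreasing supermartingales in a similar way to prove persistence properties.

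\paragraph{Comparison with~\cite{WSFHGC20,WSFCG21}.}
These are the closest uses of exponential supermartingales for programs. The concentration bounds for programs in~\cite{WSFHGC20} concern unnested loops. They assume both a.s.\ termination and a lower bound on $\eta$ throughout the run. In~\cite{WSFCG21}, repulsing ranking supermartingales are exponentiated by means of Hoeffding's lemma, and a fixed-point theorem then bounds the probability of an assertion violation. We count the entries of a loop with an arbitrary body, and use neither tool.

\paragraph{Non-negative and weakly non-negative certificates.}
Agrawal, Chatterjee and Novotn\'y~\cite{ACN18} give a compositional rule based on non-negative supermartingales. Takisaka et al.~\cite{TZWL24,TQZ26} relax non-negativity under conditions different from those of DSM-maps. They also prove soundness by transforming the certificate, through truncation in~\cite{TZWL24} and a fractional power in~\cite{TQZ26}.

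\section{Conclusion}

We proved the soundness of DSM-maps with a one-step estimate and a geometric series, and we shortened the refutation of the FHV-rule. The proof shows that a DSM-map is, up to an affine change of scale, the logarithm of a positive weight that contracts in expectation until termination. The logarithm is the convenient form for synthesis by linear programming, and the weight is the convenient form for proving soundness.

\end{document}
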